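\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Top}{\operatorname{Top}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ph}{\Phi_{\mathrm{herm}}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title{Metaplectic Toeplitz operators and the Cayley transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract}: We give a short proof of a theorem of Coburn, Hitrik, and
Sj\"ostrand: a Toeplitz operator on the Bargmann space, whose symbol is the
exponential of a complex quadratic form, is bounded exactly when its Weyl symbol
is bounded. Each of the two properties turns out to say that one explicit
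symmetric matrix is a contraction. The proof consists of two Gaussian integrals,
Schur's test, and a lemma on matrices. It gives the companion theorem on
compactness as well.

\tableofcontents

\section{Introduction and statement of results}

Berger and Coburn~\cite{BC} conjectured that one can decide whether a Toeplitz
operator on the Bargmann space is bounded by checking whether its Weyl symbol is.
A parallel conjecture for compactness was made in~\cite{BCI}. Both are now known
to fail for general symbols, by the work of Looi~\cite{Looi}. They do hold for
exponentials of complex quadratic forms. For this class, Coburn, Hitrik, and
Sj\"ostrand proved in~\cite{CHS19} that a bounded Weyl symbol gives a bounded
operator, and obtained the converse and the compactness criterion
in~\cite{CHS23}. Linear terms in the exponent were treated in~\cite{CHSW} and by
Xiong~\cite{Xiong}. All of these works rest on Fourier integral operators in the
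complex domain and on the positivity of complex canonical transformations. The aim
of this note is to prove the main results of~\cite{CHS23}, in both directions,
without that theory. We begin by fixing the setting.

\bigskip
\noindent
Given a strictly plurisubharmonic quadratic form $\Phi_0$ on $\C^n$, consider the
Bargmann space
\begin{equation}
H_{\Phi_0}(\C^n)=L^2(\C^n,e^{-2\Phi_0}L(dx))\cap\mathrm{Hol}(\C^n),
\end{equation}
with $L(dx)$ denoting Lebesgue measure, and write $\Pi_{\Phi_0}$ for the
orthogonal projection onto it. Throughout, $q$ is a complex valued quadratic form
on $\C^n\simeq\R^{2n}$ such that
\begin{equation}
\label{hyp}
\Re q(x)<\Ph(x):=\tfrac12\bigl(\Phi_0(x)+\Phi_0(ix)\bigr),\qquad x\neq0.
\end{equation}
The Toeplitz operator is given by
\begin{equation}
\Top(e^q)u=\Pi_{\Phi_0}(e^qu),\qquad
u\in\mathcal D=\{u\in H_{\Phi_0}(\C^n);\ e^qu\in L^2(\C^n,e^{-2\Phi_0}L(dx))\}.
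\end{equation}
It is called bounded, or compact, if it has an extension to $H_{\Phi_0}(\C^n)$
with that property. Its Weyl symbol $a$ is a function on
$\Lambda_{\Phi_0}=\{(x,\frac2i\partial_x\Phi_0(x));\ x\in\C^n\}$. Using $x$ as a
coordinate on $\Lambda_{\Phi_0}$, it is the heat transform
\begin{equation}
\label{weyl}
a(x)=\Bigl(\exp\bigl(\tfrac14(\Phi''_{0,x\bar x})^{-1}
\partial_x\cdot\partial_{\bar x}\bigr)e^q\Bigr)(x)
=C_0\int_{\C^n}e^{-4\Ph(x-y)+q(y)}\,L(dy),
\end{equation}
where $C_0>0$ normalizes the Gaussian; see~\cite{CHS19},~\cite{CHS23}.

\medskip
\noindent
Since $\Ph$ is a positive definite Hermitian form, we may choose complex linear
coordinates in which $2\Ph(x)=|x|^2$. Let $S$ be the complex symmetric
$2n\times2n$ matrix defined by
\begin{equation}
\label{defS}
|x|^2-q(x)=SX\cdot X,\qquad X=(\Re x,\Im x)\in\R^{2n}.
\end{equation}
Dot products are always bilinear, and $\|\cdot\|$ applied to a matrix is the
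Euclidean operator norm. For a symmetric matrix, the entrywise real part coincides
with the Hermitian part. By (\ref{hyp}) we have $\Re S>1/2$, so $S$ and $S+1$ are
invertible.

\begin{theo}
\label{main1}
Let $\Phi_0$ be a strictly plurisubharmonic quadratic form on $\C^n$, and let the
complex quadratic form $q$ satisfy {\rm(\ref{hyp})}. Then the following are
equivalent:
\begin{itemize}
\item[\rm(i)] $\Top(e^q)$ is bounded on $H_{\Phi_0}(\C^n)$;
\item[\rm(ii)] $a\in L^\infty(\Lambda_{\Phi_0})$;
\item[\rm(iii)] $\|S^{-1}\|\le1$.
\end{itemize}
\end{theo}

\begin{theo}
\label{main2}
Under the same assumptions, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\Top(e^q)$ is compact on $H_{\Phi_0}(\C^n)$;
\item[\rm(ii)] $a$ tends to zero at infinity on $\Lambda_{\Phi_0}$;
\item[\rm(iii)] $\|S^{-1}\|<1$.
\end{itemize}
\end{theo}

\noindent
{\it Remark}. The equivalences of (i) and (ii) are Theorems 1.1 and 1.2
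of~\cite{CHS23}. These are stated with the further hypothesis
$\det\partial_x\partial_{\bar x}(2\Phi_0-q)\neq0$, which plays no role below. It
is in any case a consequence of (\ref{hyp}), because the form
$2\Ph(x)-\frac12(q(x)+q(ix))$ has positive definite real part.

\bigskip
\noindent
Let us indicate what we owe to earlier work. The removal of the pluriharmonic part
of $\Phi_0$ and the idea of testing the operator on coherent states are taken
from~\cite{CHSW},~\cite{CHS23}. The test shows that a certain real quadratic form,
called $R$ below, is nonnegative; this is inequality (2.45) of~\cite{CHS23}. From
there, the argument in~\cite{CHS23} constructs a canonical transformation,
identifies it with a second one, and invokes two positivity results
from~\cite{CHS19}. A third result from~\cite{CHS19} supplies the opposite
implication. What replaces these steps here is the observation that, in real
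coordinates, $R$ is given by $S^{-1}$, while the exponent of $a$ is given by the
Cayley transform $(S-1)(S+1)^{-1}$ of the same matrix.

The tools themselves are classical, and we include their proofs, apart from
Schur's test and the Gaussian integral formula. In particular, the description of
bounded Gaussian kernels on the Bargmann space by symmetric contractions belongs
to the theory of the oscillator semigroup, see~\cite{BK}, \cite{Howe},
\cite[Chapter 5]{Folland}, \cite{Neretin}, and also the recent
paper~\cite{SZ} on Gaussian integral operators. Cayley transforms are familiar in
the study of Gaussian Weyl symbols, see~\cite{DK}.

\medskip
\noindent
The note is organized as follows. Section~\ref{sec2} contains the entire proof of
Theorem~\ref{main1}. In Section~\ref{sec3} we obtain Theorem~\ref{main2} from the
same formulas, and explain how linear terms can be included. In
Section~\ref{sec4} we apply condition (iii) to the family of examples considered
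in~\cite{CHS23}.

\section{Boundedness and contractions: Proof of Theorem 1.1}
\label{sec2}

We have $\Phi_0=\Ph+\Re f$ for a holomorphic quadratic form $f$. Multiplication by
$e^{-f}$ is unitary from $L^2(e^{-2\Phi_0}L(dx))$ to $L^2(e^{-2\Ph}L(dx))$,
identifies the holomorphic subspaces, and commutes with $e^q$. Moreover, $a$ and
$S$ depend on $\Phi_0$ only through $\Ph$. We may thus take $\Phi_0(x)=|x|^2/2$.
We write $T=\Top(e^q)$, $\Pi=\Pi_{\Phi_0}$, $H=H_{\Phi_0}(\C^n)$, and let
$(\cdot,\cdot)$ be the scalar product of $L^2(\pi^{-n}e^{-|x|^2}L(dx))$.

\medskip
\noindent
The coherent states $k_w(y)=e^{y\cdot\bar w-|w|^2/2}$, $w\in\C^n$, are unit
vectors in $H$, and they lie in $\mathcal D$ by (\ref{hyp}). By the reproducing
property,
\begin{equation}
\label{defV}
Vu(w):=(u,k_w)=e^{-|w|^2/2}u(w),\qquad u\in H.
\end{equation}
Hence $V:H\to L^2(\C^n,\pi^{-n}L(dw))$ is an isometry, and the $k_w$ span a dense
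subspace of $H$. We shall compute the two functions $a(x)$ and
\begin{equation}
K(x,w)=(Tk_w,k_x)=(e^qk_w,k_x).
\end{equation}

\medskip
\noindent
Recall the Gaussian integral formula~\cite[Appendix A]{Folland}: if $M$ is a
complex symmetric matrix with $\Re M>0$, then
\begin{equation}
\label{gauss}
\int_{\R^{2n}}e^{-MY\cdot Y+2\zeta\cdot Y}\,dY=c_M\,e^{M^{-1}\zeta\cdot\zeta},
\qquad\zeta\in\C^{2n},
\end{equation}
with $c_M\neq0$ independent of $\zeta$. For $Y=(\Re y,\Im y)$ we have
\begin{equation}
y\cdot\bar w+\bar y\cdot x=2\zeta\cdot Y,\qquad
\zeta=\tfrac12\bigl(\bar w+x,\ i(\bar w-x)\bigr).
\end{equation}
The map $(x,w)\mapsto\zeta$ is a real linear bijection of $\C^{2n}$, and
$|\zeta|^2=\frac12(|x|^2+|w|^2)$. Applying (\ref{gauss}) with $M=S$ and with
$M=S+1$, we find
\begin{align}
K(x,w)&=\pi^{-n}e^{-|\zeta|^2}\int e^{-SY\cdot Y+2\zeta\cdot Y}\,dY
=C_1\,e^{S^{-1}\zeta\cdot\zeta-|\zeta|^2},\label{K}\\
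a(x)&=C_0\,e^{-2|X|^2}\int e^{-(S+1)Y\cdot Y+4X\cdot Y}\,dY
=C_2\,e^{-2WX\cdot X}.\label{a}
\end{align}
Here $C_1,C_2\neq0$, and $W$ is the symmetric matrix
\begin{equation}
W=1-2(S+1)^{-1}=(S-1)(S+1)^{-1}.
\end{equation}
Thus $a$ is bounded if and only if $\Re W\ge0$. Likewise $|K|=|C_1|e^{-R}$ is
bounded if and only if the real quadratic form
\begin{equation}
R(x,w)=|\zeta|^2-\Re(S^{-1}\zeta\cdot\zeta)
\end{equation}
is nonnegative. These two conditions are the same:

\begin{lemma}
\label{matrix}
We have
\[
R\ge0\iff\|S^{-1}\|\le1\iff\Re W\ge0.
\]
Similarly, $R$ is positive definite $\iff\|S^{-1}\|<1\iff\Re W$ is positive
definite.
\end{lemma}

\begin{proof}
The first equivalence, in either version, follows from the identity
\begin{equation}
\label{norm}
\max_{|\zeta|=1}\Re(B\zeta\cdot\zeta)=\|B\|,
\end{equation}
valid for every complex symmetric matrix $B$. To check it, call the left hand side
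$m$. Clearly $m\le\|B\|$. Multiplying $\zeta$ by a phase factor shows that
$|B\zeta\cdot\zeta|\le m|\zeta|^2$ for all $\zeta$. For unit vectors $\zeta,\eta$
we then get
\[
4|B\zeta\cdot\eta|
=|B(\zeta+\eta)\cdot(\zeta+\eta)-B(\zeta-\eta)\cdot(\zeta-\eta)|
\le m\bigl(|\zeta+\eta|^2+|\zeta-\eta|^2\bigr)=4m,
\]
so $\|B\|\le m$.

For the second equivalence, note that the real symmetric matrix $\Re W$ is the
Hermitian part of $W$, and its positivity may be tested on complex vectors. Any
$Z\in\C^{2n}$ can be written as $Z=(S+1)v$, and then
\begin{equation}
\label{cayley}
(\Re W)Z\cdot\bar Z=\Re\Bigl((S-1)v\cdot\overline{(S+1)v}\Bigr)=|Sv|^2-|v|^2.
\end{equation}
This is nonnegative for all $v$ exactly when $\|S^{-1}\|\le1$, and positive for
all $v\neq0$ exactly when $\|S^{-1}\|<1$.
\end{proof}

\noindent
To finish the proof of Theorem~\ref{main1}, it remains to relate $T$ to $R$.

\begin{prop}
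\label{schur}
The operator $T$ is bounded if and only if $R\ge0$.
\end{prop}

\begin{proof}
If $T$ is bounded, then $|K|\le\|T\|$, and so $R\ge0$.

For the converse, put $g_x=\Pi(e^{\bar q}k_x)\in H$. Then $(Tu,k_x)=(u,g_x)$ for
$u\in\mathcal D$, and in particular $K(x,w)=(k_w,g_x)$. As $V$ is an isometry, we
obtain
\begin{equation}
\label{rep}
VTu(x)=(u,g_x)=\pi^{-n}\int K(x,w)\,Vu(w)\,L(dw),\qquad u\in\mathcal D.
\end{equation}
It suffices therefore to show that $K$ is the kernel of a bounded operator on
$L^2(\C^n)$. The functions $K(\cdot,0)=VTk_0$ and $K(0,\cdot)=\overline{Vg_0}$ are
square integrable, which forces
\begin{equation}
\label{partial}
R(x,0)>0\quad(x\neq0),\qquad R(0,w)>0\quad(w\neq0).
\end{equation}
For fixed $w$, the polynomial $R(\cdot,w)$ thus attains its minimum at some point
$x_w$. If $R\ge0$, Taylor's formula at $x_w$ gives
\begin{equation}
\label{taylor}
R(x,w)=R(x_w,w)+R(x-x_w,0)\ge R(x-x_w,0),
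\end{equation}
and hence
\[
\sup_w\int|K(x,w)|\,L(dx)\le|C_1|\int e^{-R(x,0)}\,L(dx)<\infty.
\]
Exchanging the roles of $x$ and $w$, we also get
$\sup_x\int|K(x,w)|\,L(dw)<\infty$. By Schur's test, these two bounds imply that
the integral operator with kernel $K$ is bounded on $L^2(\C^n)$.
\end{proof}

\noindent
Proposition~\ref{schur}, Lemma~\ref{matrix}, and (\ref{a}) together prove
Theorem~\ref{main1}.

\section{Compactness and strict contractions: Proof of Theorem 1.2}
\label{sec3}

By (\ref{a}), the symbol $a$ tends to zero at infinity exactly when $\Re W$ is
positive definite. In view of Lemma~\ref{matrix}, we have to show that $T$ is
compact if and only if $R$ is positive definite.

\medskip
\noindent
If $R$ is positive definite, then $K\in L^2(\C^{2n})$, and (\ref{rep}) shows that
$T$ extends to a Hilbert--Schmidt operator. Conversely, let $T$ be compact. Then
$R\ge0$ by Proposition~\ref{schur}. Suppose that $R(x,w)=0$ for some
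$(x,w)\neq(0,0)$. By (\ref{partial}) we have $w\neq0$, and
\begin{equation}
0<|C_1|=|K(tx,tw)|\le\|Tk_{tw}\|,\qquad t>0.
\end{equation}
On the other hand, $k_{tw}\to0$ weakly as $t\to\infty$, since
$|(k_{tw},k_z)|=e^{-|tw-z|^2/2}$ and the $k_z$ span a dense subspace. Compactness
gives $\|Tk_{tw}\|\to0$, a contradiction. This proves Theorem~\ref{main2}.

\bigskip
\noindent
{\it Remark}. The argument of Section~\ref{sec2} also yields the boundedness
theorem of~\cite{CHSW},~\cite{Xiong}. Let us add to $q$ a linear term
$2b\cdot X$, $b\in\C^{2n}$, keeping the same matrix $S$. Up to constants, the
exponents in (\ref{K}) and (\ref{a}) then acquire the terms $2S^{-1}\zeta\cdot b$
and $4(S+1)^{-1}X\cdot b$, respectively. It is still true that $T$ is bounded if
and only if $K$ is, because (\ref{rep}) and (\ref{partial}) are unchanged, and
(\ref{taylor}) holds for the new exponent up to an additive constant.

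The sum of a real quadratic form and a real linear form is bounded below exactly
when the former is nonnegative and the latter vanishes on its null space. We may
thus assume that $\|S^{-1}\|\le1$, since otherwise neither $K$ nor $a$ is bounded.
Set $E=\{v\in\C^{2n};\ Sv=\bar v\}$. By the case of equality in the
Cauchy--Schwarz inequality, $R$ vanishes exactly when $S^{-1}\zeta=\bar\zeta$,
that is, when $S^{-1}\zeta\in E$. Next, $X=(S+1)v$ is a real null vector of
$\Re W$ exactly when $(S+1)v$ is real and $WX=(S-1)v$ is purely imaginary, that
is, when $v\in E$. Hence $K$ and $a$ are bounded under one and the same condition,
namely that $\Re(v\cdot b)=0$ for all $v\in E$.

\section{A family of examples}
\label{sec4}

We conclude by deriving~\cite[Theorem 4.1]{CHS23} from the conditions (iii).

\begin{prop}
Let $\Phi_0(x)=|x|^2/4$ and $q(x)=\lambda|x|^2+A\bar x\cdot\bar x$, where
$\lambda\in\C$, the matrix $A$ is complex symmetric, and $\Re\lambda+\|A\|<1/4$.
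Put $\gamma=(1-2\lambda)^{-1}$. Then $\Top(e^q)$ is bounded if and only if
\begin{equation}
\label{ex}
4|\gamma|^2\|A\|\le1-|\gamma|^2,
\end{equation}
and it is compact if and only if this inequality is strict.
\end{prop}

\begin{proof}
The condition (\ref{hyp}) holds. In the coordinate $z=x/\sqrt2$ we have
$2\Ph=|z|^2$ and $|z|^2-q=\gamma^{-1}z\cdot\bar z-2A\bar z\cdot\bar z$. The map
$(\Re z,\Im z)\mapsto(z,\bar z)/\sqrt2$ extends to a unitary map $U$ of $\C^{2n}$,
and $S=U^tS_0U$, where
\[
S_0=\begin{pmatrix}0&\gamma^{-1}\\ \gamma^{-1}&-4A\end{pmatrix},\qquad
S_0^{-1}=\begin{pmatrix}4\gamma^2A&\gamma\\ \gamma&0\end{pmatrix}.
\]
Using (\ref{norm}) for $S_0^{-1}$ and for $\gamma^2A$, we get
\begin{align*}
\|S^{-1}\|=\|S_0^{-1}\|
&=\max_{|\xi|^2+|\eta|^2=1}\Re\bigl(4\gamma^2A\xi\cdot\xi+2\gamma\,\xi\cdot\eta\bigr)\\
&=\max_{s^2+t^2=1}\bigl(4|\gamma|^2\|A\|s^2+2|\gamma|st\bigr).
\end{align*}
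The result follows from Theorems~\ref{main1} and~\ref{main2}, since
\[
s^2+t^2-4|\gamma|^2\|A\|s^2-2|\gamma|st
=(t-|\gamma|s)^2+\bigl(1-|\gamma|^2-4|\gamma|^2\|A\|\bigr)s^2.\qedhere
\]
\end{proof}

\end{document}
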